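\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Arithmetic monodromy and profinite rigidity]{Arithmetic monodromy and profinite rigidity among fundamental groups of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
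\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
By work of Corlette and Simpson, a Zariski dense local system of rank two which does not come from a curve is pulled back from an arithmetic quotient of a polydisk. We prove that its monodromy group is arithmetic if the polydisk has dimension at most three. It follows that all irreducible lattices in \(\SL_2(\R)^2\) and \(\SL_2(\R)^3\) are Grothendieck rigid among quasi-projective and K\"ahler groups. We also list the residually finite groups in these classes which have the same finite quotients as the Hilbert modular group of a quadratic or cubic field.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\Gamma\) be an irreducible lattice in a semisimple Lie group of higher rank and let \(\Lambda\) be a finitely generated residually finite group with \(\widehat{\Lambda} \cong \widehat{\Gamma}\). If \(\Lambda\) is a higher rank lattice as well, then the algebraic groups behind \(\Gamma\) and \(\Lambda\) agree over the finite adeles~\cite{Aka, KK}. For general \(\Lambda\), McReynolds and Spitler~\cite{MS} showed that a finite index subgroup embeds into an arithmetic group, provided \(\Gamma\) has the congruence subgroup property. The problem that remains is whether the image can have infinite index. It goes back to Grothendieck~\cite{Grothendieck}, whose motivation was to compare the topological and the \'etale fundamental group of a variety. We study it for the following groups.

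\begin{definition}
A group is \emph{quasi-projective} if it is the fundamental group of a smooth connected quasi-projective complex variety, and \emph{K\"ahler} if it is the fundamental group of a compact K\"ahler manifold. We call a group \emph{geometric} if it is residually finite and belongs to one of these two classes.
\end{definition}

Grothendieck asked whether a homomorphism of finitely presented residually finite groups must be an isomorphism if it induces one on profinite completions. In this generality the answer is negative~\cite{BG}. Hughes, Llosa Isenrich, Py, Stover, and Vidussi returned to the geometric setting and asked how far the \'etale fundamental group determines the topological one~\cite{HLPSV}. They proved that products of surface groups, and certain subgroups of these, are profinitely rigid and Grothendieck rigid among residually finite K\"ahler groups. Their method recovers fibrations over curves from the profinite completion. It does not reach irreducible lattices of higher rank, for which there are no such fibrations. We settle the geometric form of Grothendieck's problem for all irreducible lattices on the polydisks of dimension two and three.

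\begin{theorem}[Grothendieck rigidity] \label{thm:grothendieck}
Let \(\Gamma\) be an irreducible lattice in \(\SL_2(\R)^d\) or \(\PSL_2(\R)^d\) with \(d \in \{2,3\}\), and let \(\Lambda\) be geometric. If a homomorphism \(u \colon \Lambda \to \Gamma\) induces an isomorphism \(\widehat{\Lambda} \to \widehat{\Gamma}\), then \(u\) is an isomorphism.
\end{theorem}

The congruence subgroup property is not assumed here. For Hilbert modular groups we can also dispense with the homomorphism. Let \(k\) be a number field with ring of integers \(\OO_k\) and class group \(\Cl_k\). For a fractional ideal \(\fa\), we write \(\SL(\OO_k \oplus \fa)\) for the stabilizer of \(\OO_k \oplus \fa\) in \(\SL_2(k)\).

\begin{theorem}[Geometric genus of Hilbert modular groups] \label{thm:hilbert}
Let \(k\) be totally real of degree two or three. Then \(\fa \mapsto \SL(\OO_k \oplus \fa)\) induces a bijection from the set of \(\Aut(k)\)-orbits in \(\Cl_k/\Cl_k^2\) to the set of isomorphism classes of geometric groups with the same profinite completion as \(\SL_2(\OO_k)\).
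\end{theorem}

\begin{corollary} \label{cor:odd}
For \(k\) as above, \(\SL_2(\OO_k)\) is determined by its profinite completion among geometric groups if and only if the class number of \(k\) is odd.
\end{corollary}

If \(k\) is cubic, the groups \(\SL(\OO_k \oplus \fa)\) are K\"ahler. So \(\SL_2(\Z[2\cos \frac{2\pi}{7}])\), for example, is a K\"ahler group which is profinitely rigid among residually finite K\"ahler groups. We know of no earlier irreducible lattice of higher rank with this property. Theorem~\ref{thm:solitary} gives a version up to commensurability which includes cocompact lattices if they have the congruence subgroup property.

Both theorems rest on an arithmeticity result for monodromy groups. Let \(X\) be a smooth connected quasi-projective variety and let \(\rho \colon \pi_1(X) \to \SL_2(\CC)\) have Zariski dense image. We say that \(\rho\) \emph{comes from a curve} if there are a connected finite \'etale cover \(X' \to X\) and a morphism from \(X'\) to a smooth curve \(C\) such that the induced map \(\pi_1(X') \to \PSL_2(\CC)\) factors through \(\pi_1(C)\). Consider the subgroup generated by the squares in the image of \(\rho\). Its traces generate the \emph{invariant trace field} \(k\), and its \(k\)-span is the \emph{invariant quaternion algebra} \(B\). Neither changes when we pass to a finite index subgroup~\cite[Section~3.3]{MR}. If \(\rho\) does not come from a curve, then \(k\) is a totally real number field and the image of \(\rho\) is virtually contained in an arithmetic subgroup of the norm one group \(\SL_1(B)\). This is due to Corlette and Simpson~\cite{CS}, with a complement in~\cite{LPT}.

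\begin{theorem}[Arithmetic monodromy] \label{thm:monodromy}
Suppose that \(\rho\) does not come from a curve, and let \(d\) be the number of real places of \(k\) at which \(B\) splits. Then \(d \ge 2\). If \(d \le 3\), the image of \(\rho\) is commensurable with an arithmetic subgroup of \(\SL_1(B)\).
\end{theorem}

This is a case of the question of Griffiths and Schmid~\cite{GS} on the arithmeticity of monodromy groups. Curves have to be excluded: the triangle groups of type \((2,5,\infty)\) and \((2,7,\infty)\) are monodromy groups of infinite index with \(d = 2\) and \(d = 3\), respectively~\cite{CW}. For \(d = 2\) the theorem follows quickly from~\cite{CS}. For \(d = 3\) one has to understand surfaces in a threefold, and this is done in Theorem~\ref{thm:subvarieties}. The closest earlier results are the weak Lefschetz theorems of Nori~\cite{Nori} and of Napier and Ramachandran~\cite{NR}, and the idea of using \(L^2\)-methods on an infinite covering is taken from the latter. Those theorems need a positivity hypothesis, such as an ample normal bundle. We make no assumption on the normal bundle or on the singularities.

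Theorem~\ref{thm:monodromy} also classifies the geometric subgroups of our lattices. For products of surface groups, the corresponding question on K\"ahler subgroups is due to Delzant and Gromov~\cite{DG}, and Llosa Isenrich~\cite{Llosa} answered it for three factors.

\begin{corollary} \label{cor:subgroups}
Let \(\Gamma\) be as in Theorem~\ref{thm:grothendieck}. A geometric subgroup of \(\Gamma\) is virtually solvable, or virtually a free or surface group, or of finite index.
\end{corollary}

We do not decide whether these lattices are rigid among all finitely generated residually finite groups. The case \(d \ge 4\) is also left open; see Remark~\ref{rem:higher}.

\subsection*{Structure of the article}
Section~\ref{sec:tools} collects lemmas on polydisk quotients and their coverings. We prove Theorem~\ref{thm:monodromy} in Section~\ref{sec:monodromy}. Corollary~\ref{cor:subgroups} and Theorem~\ref{thm:grothendieck} follow in Section~\ref{sec:grothendieck}, and Section~\ref{sec:profinite} treats Hilbert modular groups.

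\section{Tools from complex geometry} \label{sec:tools}

The first lemma is standard; see~\cite[Proposition~2.10]{Kollar}.

\begin{lemma} \label{lem:dominant}
If \(X \to Z\) is a dominant morphism of irreducible normal complex varieties, then the image of \(\pi_1(X)\) has finite index in \(\pi_1(Z)\).
\end{lemma}

Let \(B\) be a quaternion algebra over a totally real number field \(k\), and let \(\sigma_1, \dots, \sigma_d\) be the real places at which it splits. We fix isomorphisms \(B \otimes_{\sigma_j} \R \cong M_2(\R)\) and also write \(\sigma_j\) for the resulting embeddings of \(\SL_1(B)\) into \(\SL_2(\R)\). A torsion-free arithmetic subgroup \(\Gamma \le \SL_1(B)\) then acts freely on the product \(\HH^d\) of upper half planes. The \emph{polydisk quotient} \(Y = \Gamma \backslash \HH^d\) is a smooth quasi-projective variety of finite volume.

In the remainder of this section we assume \(d \ge 2\). By strong approximation, \(\Gamma\) projects densely to every proper subproduct of \(\SL_2(\R)^d\). So if one factor is omitted, all \(\Gamma\)-orbits in the remaining product \(\HH^{d-1}\) are dense. We use coordinates \(z_j = x_j + i y_j\). The cotangent bundle of \(Y\) splits as \(L_1 \oplus \dots \oplus L_d\), where \(L_j\) is locally spanned by \(dz_j\). The real Chern class of \(L_j\) is represented by the semipositive form
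\[ \omega_j = \frac{dx_j \wedge dy_j}{2\pi y_j^2}, \qquad \text{and} \qquad \omega_j \wedge \omega_j = 0. \]

\begin{lemma} \label{lem:curves}
Let \(C\) be a compact connected Riemann surface and let \(g \colon C \to Y\) be holomorphic. If \(g^*\omega_j = 0\) for some \(j\), then \(g\) is constant.
\end{lemma}

\begin{proof}
Let \((g_1, \dots, g_d) \colon \widetilde{C} \to \HH^d\) be a lift of \(g\) and let \(A \le \Gamma\) be the image of \(\pi_1(C)\). The map \(g_j\) is constant, so \(\sigma_j(A)\) fixes a point of \(\HH\). Hence \(A\) is abelian and, as \(\Gamma\) is torsion-free, no nontrivial element of \(A\) has trace \(\pm 2\). For every \(m\), the group \(\sigma_m(A)\) can therefore be conjugated in \(\SL_2(\R)\) into \(\SO(2)\) or into the diagonal group. Accordingly it preserves the function \(|(z-i)/(z+i)|^2\) or the function \(\arg z\) on \(\HH\). Composing this function with \(g_m\) gives a subharmonic function on \(C\), which must be constant. By the open mapping theorem, \(g_m\) is constant.
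\end{proof}

The next lemma is an elementary relative of the extension arguments for induced representations in~\cite{Shalom}. We single out any one factor and write \(\HH^d = \HH \times \HH^{d-1}\).

\begin{lemma} \label{lem:tube}
Let \(\Lambda \le \Gamma\) be a subgroup and let \(U \subseteq \HH^{d-1}\) be non-empty, open, and \(\Lambda\)-invariant. If \(\Lambda \backslash (\HH \times U)\) has finite volume, then \(\Lambda\) has finite index in \(\Gamma\).
\end{lemma}

\begin{proof}
For \(w \in \HH^{d-1}\), put
\[ F(w) = \{ \Lambda\gamma \in \Lambda \backslash \Gamma : \gamma w \in U \}. \]
We have \(F(\delta w) = F(w)\delta^{-1}\) for \(\delta \in \Gamma\), and every finite subset of \(F(w)\) is contained in \(F(w')\) for all \(w'\) near \(w\). Thus for each integer \(n\), the set of all \(w\) with \(|F(w)| \ge n\) is open and \(\Gamma\)-invariant. Since orbits are dense, this set is empty or all of \(\HH^{d-1}\). So \(|F(w)|\) is a constant \(n \in \{1, 2, \dots, \infty\}\).

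All fibers of the local isometry \(\Lambda \backslash (\HH \times U) \to Y\) have cardinality \(n\). The volume of the source is therefore \(n \vol(Y)\), and \(n\) is finite. It follows that \(F\) is locally constant, hence constant. Its value is a non-empty finite subset of \(\Lambda \backslash \Gamma\) which is invariant under the transitive right action of \(\Gamma\).
\end{proof}

We combine this with the decomposition of harmonic forms used by Matsushima and Shimura~\cite{MatShi} on compact quotients.

\begin{lemma} \label{lem:exact}
Let \(\Lambda \le \Gamma\) have infinite index and let \(q < d\). Then every compactly supported closed \(q\)-form on \(M = \Lambda \backslash \HH^d\) is exact.
\end{lemma}

\begin{proof}
We first show that every square integrable harmonic \(q\)-form \(\alpha\) on \(M\) vanishes. As \(M\) is locally a Riemannian product, forms decompose orthogonally according to their degrees \((q_1, \dots, q_d)\) in the factors, and the Laplacian respects this decomposition. So we may assume that \(\alpha\) has a single multidegree. Since \(M\) is complete, \(\alpha\) is closed~\cite[\S 35]{deRham}. Its exterior derivatives along the \(d\) factors have distinct multidegrees, so each of them is zero. Because \(q < d\), we have \(q_j = 0\) for some \(j\). The lift of \(\alpha\) to \(\HH^d\) is then pulled back from the product of the other factors, and \(|\alpha|\) is a continuous \(\Lambda\)-invariant function on \(\HH^{d-1}\). If \(\alpha \neq 0\), the set \(U = \{|\alpha| > \varepsilon\}\) is non-empty for some \(\varepsilon > 0\), and
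\[ \vol\bigl(\Lambda \backslash (\HH \times U)\bigr) \le \varepsilon^{-2} \|\alpha\|^2_{L^2} < \infty. \]
This contradicts Lemma~\ref{lem:tube}.

Now let \(\theta\) be a compactly supported closed \(q\)-form. Its harmonic part is zero, so Kodaira's decomposition~\cite[\S 32]{deRham} shows that \(\theta\) is an \(L^2\)-limit of differentials of compactly supported forms. Hence \(\int_M \theta \wedge \beta = 0\) for every compactly supported closed form \(\beta\) of degree \(2d - q\). By Poincar\'e duality, \(\theta\) is exact.
\end{proof}

\section{Arithmetic monodromy} \label{sec:monodromy}

Let \(Y = \Gamma \backslash \HH^d\) be a polydisk quotient. By the \emph{monodromy group} of an irreducible closed subvariety \(Z \subseteq Y\) we mean the image of \(\pi_1(Z^\nu)\) in \(\Gamma\), where \(Z^\nu\) is the normalization. It is well-defined up to conjugacy.

\begin{theorem} \label{thm:subvarieties}
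Let \(Z \subseteq Y\) be an irreducible closed subvariety with \(\dim Z \ge 2\). Its monodromy group \(\Lambda\) has finite index in \(\Gamma\) in each of the following cases.
\begin{enumerate}[(i)]
\item \label{it:compact} \(Z\) is compact and has codimension one.
\item \label{it:cusp} \(Z\) is not compact and \(d\) is prime.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of~\eqref{it:compact}]
Put \(n = \dim Z = d - 1 \ge 2\) and suppose that \(\Lambda\) has infinite index. Let \(S \to Z^\nu\) be a projective resolution of singularities and let \(\kappa\) be a K\"ahler form on \(S\). The map \(S \to Y\) lifts to a map \(\varphi \colon S \to M = \Lambda \backslash \HH^d\), and \(W = \varphi(S)\) is a compact irreducible hypersurface in \(M\). We keep the notation \(L_j\) and \(\omega_j\) for the pullbacks to \(S\). As \(\varphi\) has generic rank \(n \ge 2\), we can number the factors so that \(\varphi^*(dz_1 \wedge dz_2)\) is not identically zero. Then
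\begin{equation} \label{eq:positive}
\int_S \omega_1 \wedge \omega_2 \wedge \kappa^{n-2} > 0.
\end{equation}

\medskip
Step 1: \emph{The line bundle \(N = \varphi^*\OO_M(W)\) has trivial real Chern class.}\\[1ex]
The canonical section of \(\OO_M(W)\) vanishes only on \(W\). Choose a Hermitian metric for which it has norm one outside a compact set. The Chern form of this metric is a compactly supported closed \(2\)-form on \(M\). Since \(2 < d\), it is exact by Lemma~\ref{lem:exact}.

\medskip
Step 2: \emph{The bundle \(N \otimes L_1\) has a non-zero holomorphic section.}\\[1ex]
Let \(h\) be a reduced local equation for \(W\). If \(h\) is multiplied by a unit, the restriction of \((\partial h/\partial z_1)\, dz_1\) to \(W\) is multiplied by the same unit. So these expressions define a section \(s\) of \(N \otimes L_1\). If \(s = 0\), then \(\partial/\partial z_1\) is tangent to the smooth part of \(W\). The preimage of \(Z\) in \(\HH^d\) then contains an open subset of some \(\HH \times \{w\}\), hence all of \(\HH \times \{w\}\) by the identity theorem. As \(\Gamma w\) is dense in \(\HH^{d-1}\), this would give \(Z = Y\).

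\medskip
Let \(\sum_i m_i V_i\) be the divisor of \(s\), with \(V_i\) irreducible and \(m_i > 0\). The sum may be empty. By Step~1, its cohomology class is that of \(\omega_1\). Thus for every \(j\),
\begin{equation} \label{eq:divisor}
\sum_i m_i \int_{V_i} \omega_j \wedge \kappa^{n-2} = \int_S \omega_1 \wedge \omega_j \wedge \kappa^{n-2}.
\end{equation}

Step 3: \emph{Each \(V_i\) is mapped to a point of \(Y\).}\\[1ex]
For \(j = 1\), the right hand side of~\eqref{eq:divisor} is zero. Since \(\omega_1\) is semipositive, it vanishes on the smooth part of each \(V_i\). So the coordinate \(z_1\) is locally constant on \(V_i\). By Lemma~\ref{lem:curves}, applied to normalizations, every irreducible curve in \(V_i\) is mapped to a point of \(Y\). Any two points of the projective variety \(V_i\) lie on such a curve.

\medskip
By Step~3, the left hand side of~\eqref{eq:divisor} is zero for \(j = 2\). This contradicts~\eqref{eq:positive}.
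\end{proof}

\begin{proof}[Proof of~\eqref{it:cusp}]
Since \(Y\) is not compact, we have \(B = M_2(k)\) and \(d = [k:\Q]\). Conjugating by an element of \(\GL_2(k)\) whose determinant has suitable signs, we may assume that \(\SL_2(k)\) acts on \(\HH^d\) in the standard way. Adding finitely many cusps turns \(Y\) into a projective variety \(Y^*\). The stabilizer \(\Gamma_\infty\) of the cusp \(\infty\) acts faithfully by maps \(z \mapsto \epsilon z + b\), with \(b \in k\) and \(\epsilon\) a totally positive unit. The sets
\[ \Gamma_\infty \backslash \{ y_1 \cdots y_d > T \}, \qquad T \text{ large}, \]
form a basis of punctured neighborhoods of this cusp~\cite[Chapters~I and~II]{Freitag}.

Let \(\overline{Z}\) be the normalization of the closure of \(Z\) in \(Y^*\). The set \(\overline{Z} \setminus Z^\nu\) is finite and non-empty. Pick a point \(p\) in it. After conjugation in \(\SL_2(k)\), it lies over \(\infty\). Let \(P\) be a connected neighborhood of \(p\) such that \(P \setminus \{p\}\) maps into one of the above sets. By normality, \(P \setminus \{p\}\) is connected. Let \(A \le \Gamma_\infty\) be the image of its fundamental group. Replacing \(\Lambda\) by a conjugate, we have \(A \le \Lambda\).

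\medskip
Step 1: \emph{The subgroup \(A_0\) of translations in \(A\) has rank \(d\).}\\[1ex]
An \(A\)-invariant pluriharmonic function \(h\) on \(\HH^d\) induces a pluriharmonic function on \(P \setminus \{p\}\). On a normal complex space, plurisubharmonic functions extend across analytic subsets of codimension at least two~\cite{GR}. So \(h\) is bounded above near \(p\), whereas \(y_1 \cdots y_d\) tends to infinity.

If \(A = A_0\), we obtain a contradiction from
\[ h = y_1 + \dots + y_d \ge d\,(y_1 \cdots y_d)^{1/d}. \]
So \(A\) contains an element with \(\epsilon \neq 1\). Let \(\beta \in k\) be its unique fixed point. If \(A_0\) is trivial, then \(A\) is abelian and fixes \(\beta\). Totally positive units have norm one, so
\[ h = \sum_{j=1}^d \log |z_j - \sigma_j(\beta)| \ge \log (y_1 \cdots y_d) \]
is \(A\)-invariant, and we have a contradiction again. Hence \(A_0\) is a non-zero \(\Z[\epsilon]\)-submodule of \(k\). The unit \(\epsilon\) is irrational, so it generates the field \(k\) of prime degree. Thus \(A_0\) has rank \(d\).

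\medskip
Step 2: \emph{The group \(\Lambda\) is not contained in \(\Gamma_\infty\).}\\[1ex]
Otherwise the finite map \(Z^\nu \to Y\) lifts to \(\Gamma_\infty \backslash \HH^d\). This manifold carries the strictly plurisubharmonic function \(-\log(y_1 \cdots y_d)\), so it contains no compact curve. But \(Z^\nu\) contains compact curves, because \(\dim \overline{Z} \ge 2\) and a general hyperplane section of \(\overline{Z}\) misses the finite set \(\overline{Z} \setminus Z^\nu\).

\medskip
Choose \(g \in \Lambda\) with \(g\infty \neq \infty\). After conjugation by a translation, we have \(g \infty = 0\). The groups \(A_0\) and \(gA_0g^{-1}\) then contain the upper and the lower elementary matrices with off-diagonal entry in \(m\OO_k\), for some integer \(m \ge 1\). Since \(\OO_k\) has infinitely many units, these matrices generate a finite index subgroup of \(\SL_2(\OO_k)\) by a theorem of Vaserstein~\cite{Vaserstein, Liehl}. So \(\Lambda\) has finite index in \(\Gamma\).
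\end{proof}

We use the classification of local systems of rank two in the following form. It is~\cite[Theorem~2]{CS}, stated on a finite cover so that no stacks appear. The hypothesis of quasi-unipotent monodromy at infinity made there was removed in~\cite[Theorem~A]{LPT}.

\begin{theorem}[Corlette--Simpson, Loray--Pereira--Touzet] \label{thm:cs}
Let \(X\) be a smooth connected quasi-projective variety and let \(\rho \colon \pi_1(X) \to \SL_2(\CC)\) be a Zariski dense representation which does not come from a curve. Then there are
\begin{itemize}
\item a connected finite \'etale cover \(X' \to X\),
\item a polydisk quotient \(Y' = \Gamma' \backslash \HH^e\), attached to a quaternion algebra \(B'\) over a totally real field \(k'\),
\item a morphism \(f' \colon X' \to Y'\) and a ring embedding \(B' \to M_2(\CC)\)
\end{itemize}
such that the restriction of \(\rho\) to \(\pi_1(X')\) is the composition of the map \(f'_* \colon \pi_1(X') \to \Gamma'\) with this embedding.
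\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
We may replace \(X\) by a finite \'etale cover. So we can assume that \(X = X'\) in Theorem~\ref{thm:cs} and that \(\rho\) takes values in \(\SL_1(B)\). We have \(k \subseteq k'\) and \(B' = B \otimes_k k'\). The image of \(\rho\) lies in \(\Gamma = \Gamma' \cap \SL_1(B)\), which is a torsion-free arithmetic subgroup of \(\SL_1(B)\). This group is infinite, so \(d \ge 1\).

Extend each of the \(d\) split real places of \(k\) to a place of \(k'\). The algebra \(B'\) splits at these places, and we use the given splittings of \(B'\) to let \(\Gamma\) act on \(\HH^d\). The corresponding \(d\) coordinates of a lift of \(f'\) define a \(\rho\)-equivariant holomorphic map \(\widetilde{X} \to \HH^d\). It descends to a map \(f \colon X \to Y = \Gamma \backslash \HH^d\) with \(f_* = \rho\), and \(f\) is algebraic by Borel's theorem~\cite{Borel}.

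Let \(Z\) be the Zariski closure of \(f(X)\). As \(X\) is smooth, \(f\) factors through a dominant morphism \(X \to Z^\nu\). The representation \(\rho\) is nontrivial and does not come from a curve, so \(2 \le \dim Z \le d\). By Lemma~\ref{lem:dominant}, the image of \(\rho\) has finite index in the monodromy group of \(Z\). Now assume \(d \le 3\). If \(Z = Y\), we are done. Otherwise \(d = 3\) and \(Z\) is a surface, so one of the two cases of Theorem~\ref{thm:subvarieties} applies.
\end{proof}

\begin{remark} \label{rem:higher}
The assumption that \(\rho\) does not come from a curve only yields \(\dim Z \ge 2\). The class of a compact surface in \(\Lambda \backslash \HH^d\) has degree \(2d - 4\), which lies in the range of Lemma~\ref{lem:exact} only if \(d \le 3\). We do not know whether a surface in a polydisk quotient of larger dimension can have a monodromy group of infinite index which is Zariski dense in \(\SL_2(\R)^d\).
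\end{remark}

\section{Grothendieck rigidity} \label{sec:grothendieck}

Geometric groups are finitely presented, and their finite index subgroups are geometric. K\"ahler groups need no separate treatment, thanks to the following theorem of Claudon~\cite{Claudon}, which sharpens~\cite{CCE}: \emph{a K\"ahler group that embeds into some \(\GL_n(\CC)\) is the fundamental group of a smooth projective variety}. In particular, every linear geometric group is quasi-projective. Recall also that a subgroup of \(\SL_2(\CC)\) is Zariski dense unless it is virtually solvable.

\begin{proof}[Proof of Corollary~\ref{cor:subgroups}]
Let \(\Lambda \le \Gamma\) be geometric and not virtually solvable. By Margulis arithmeticity~\cite[Chapter~IX]{Margulis}, we can pass to finite index subgroups and assume that \(\Gamma\) is a torsion-free arithmetic subgroup of \(\SL_1(B)\), where \(B\) is a quaternion algebra over a totally real field \(k\) which splits at exactly \(d\) real places. Since \(\Lambda\) is linear, we can write \(\Lambda = \pi_1(X)\) with \(X\) smooth and quasi-projective. The embedding \(\sigma_1\) restricts to a Zariski dense representation \(\rho \colon \Lambda \to \SL_2(\CC)\), and the induced map to \(\PSL_2(\CC)\) is injective.

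If \(\rho\) comes from a curve, a finite index subgroup of \(\Lambda\) embeds into the fundamental group of that curve. It is then a free group or a surface group.

Otherwise, let \(l \subseteq k\) be the invariant trace field of \(\rho\), let \(D\) be the invariant quaternion algebra, and let \(e\) be the number of real places at which \(D\) splits. From \(B = D \otimes_l k\) we get \(e\,[k:l] = d \le 3\). Theorem~\ref{thm:monodromy} gives \(e \ge 2\), so \(l = k\) and \(D = B\). By the same theorem, \(\Lambda\) has finite index in \(\Gamma\).
\end{proof}

Two groups are called \emph{profinitely commensurable} if their profinite completions have isomorphic open subgroups.

\begin{lemma} \label{lem:no-curves}
Let \(\Lambda\) be finitely generated and profinitely commensurable with an irreducible lattice \(\Gamma\) in \(\SL_2(\R)^d\) or \(\PSL_2(\R)^d\), where \(d \ge 2\). Then \(\Lambda\) is not virtually solvable, and no finite index subgroup of \(\Lambda\) maps onto \(\Z\). If \(\Lambda = \pi_1(X)\) with \(X\) smooth and quasi-projective, then no Zariski dense representation \(\Lambda \to \SL_2(\CC)\) comes from a curve.
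\end{lemma}

\begin{proof}
The lattice \(\Gamma\) is residually finite and not virtually solvable, so \(\widehat{\Gamma}\) is not virtually solvable. By the normal subgroup theorem~\cite[Chapter~IV]{Margulis}, all finite index subgroups of \(\Gamma\) have finite abelianization, hence so do all open subgroups of \(\widehat{\Gamma}\). Both properties pass to \(\widehat{\Lambda}\), and the first two assertions follow.

Suppose that a Zariski dense representation comes from a curve, by way of \(X' \to C\). Then this morphism is dominant and \(\pi_1(C)\) is a non-abelian free or surface group. By Lemma~\ref{lem:dominant}, \(\pi_1(X')\) maps onto a finite index subgroup of \(\pi_1(C)\), and thus onto \(\Z\). We have just excluded this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grothendieck}]
Since \(\Lambda\) is residually finite, \(u\) is injective. By Corollary~\ref{cor:subgroups} and Lemma~\ref{lem:no-curves}, the image has finite index in \(\Gamma\). It is also dense in \(\widehat{\Gamma}\), so it equals \(\Gamma\).
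\end{proof}

\section{Profinite rigidity of Hilbert modular groups} \label{sec:profinite}

We write \(\A^f_k\) for the finite adeles of a number field \(k\) and \(\widehat{\OO}_k\) for the closure of \(\OO_k\) in \(\A^f_k\). We need two results on profinite completions, which we state for groups of type \(A_1\) only. The first is due to McReynolds and Spitler~\cite[Theorems~1.2 and~1.7]{MS}.

\begin{theorem} \label{thm:ms}
Let \(B\) be a quaternion algebra over \(k\). Let \(\Lambda\) be a finitely generated residually finite group such that \(\widehat{\Lambda}\) is isomorphic to a compact open subgroup of \(\SL_1(B \otimes_k \A^f_k)\). Then a finite index subgroup of \(\Lambda\) embeds into \(\SL_1(B')\) for a quaternion algebra \(B'\) over a number field \(k'\). Moreover, there is a bijection between the finite places of \(k\) and \(k'\) under which the completions, and the norm one groups over them, are isomorphic.
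\end{theorem}

The statement in~\cite{MS} allows the bijection to miss finitely many finite places of \(k'\). Adding up local degrees, first at an unaffected prime and then at all primes, shows that \([k':\Q] = [k:\Q]\) and that no place is missed. The second result is the consequence of adelic superrigidity proven by Kammeyer and Kionke in~\cite[Theorem~3.4]{KK}.

\begin{theorem} \label{thm:kk}
Let \(D\) and \(B\) be quaternion algebras over totally real fields \(l\) and \(k\), each split at two or more real places. Let \(\Psi\) be an isomorphism from the profinite completion of an arithmetic subgroup of \(\SL_1(D)\) to that of an arithmetic subgroup of \(\SL_1(B)\). Then there are an isomorphism of topological rings \(\A^f_l \cong \A^f_k\) and, over it, an isomorphism of the norm one group schemes. The induced map
\[ \eta \colon \SL_1(D \otimes_l \A^f_l) \longrightarrow \SL_1(B \otimes_k \A^f_k) \]
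is compatible with \(\Psi\) on an open subgroup.
\end{theorem}

If such isomorphisms of rings and group schemes exist, we call \(D\) and \(B\) \emph{locally isomorphic}. We say that \(\SL_1(B)\) has the \emph{congruence subgroup property} if its congruence kernel is finite. For \(B = M_2(k)\) with \(k \neq \Q\) totally real, the congruence kernel is trivial by Serre's theorem~\cite{Serre:csp}.

\begin{theorem} \label{thm:solitary}
Let \(B\) be a quaternion algebra over a totally real field \(k\) which splits at exactly \(d \in \{2,3\}\) real places. Assume that \([k:\Q] \le d+1\) and that \(\SL_1(B)\) has the congruence subgroup property. Let \(\Lambda\) be a geometric group which is profinitely commensurable with an arithmetic subgroup \(\Gamma \le \SL_1(B)\).

Then a finite index subgroup of \(\Lambda\) is isomorphic to an arithmetic subgroup of \(\SL_1(D)\), where \(D\) is a quaternion algebra over \(k\) which is locally isomorphic to \(B\) and splits at exactly \(d\) real places. If \(B = M_2(k)\), then \(D = M_2(k)\).
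\end{theorem}

\begin{proof}
Passing to finite index subgroups, we may assume that \(\widehat{\Lambda} \cong \widehat{\Gamma}\) is a compact open subgroup of \(\SL_1(B \otimes_k \A^f_k)\), and then that \(\Lambda \le \SL_1(B')\) with \(B'\) and \(k'\) as in Theorem~\ref{thm:ms}. So \(\Lambda\) is linear, hence quasi-projective. An embedding \(B' \to M_2(\CC)\) gives a faithful representation \(\rho \colon \Lambda \to \SL_2(\CC)\). By Lemma~\ref{lem:no-curves}, it is Zariski dense and does not come from a curve. Its invariant trace field \(l \subseteq k'\) is therefore totally real. Let \(D\) be its invariant quaternion algebra and let \(e\) be the number of real places at which \(D\) splits.

We claim that \(e \le 3\). If \(l \neq k'\), then \(e \le [l:\Q] \le 2\) because \([k':\Q] \le 4\). If \(l = k'\), then \(D = B'\) is ramified at as many finite places as \(B\). A quaternion algebra is ramified at an even number of places, so \(e \equiv d \bmod 2\). Together with \(e \le [k:\Q] \le d + 1\), this gives \(e \le d\).

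By Theorem~\ref{thm:monodromy}, we have \(e \ge 2\), and a finite index subgroup of \(\Lambda\) is an arithmetic subgroup of \(\SL_1(D)\). Theorem~\ref{thm:kk} now shows that \(D\) and \(B\) are locally isomorphic. In particular \([l:\Q] = [k:\Q]\), so \(l = k'\), and the congruence above gives \(e = d\). The fields \(l\) and \(k\) have the same zeta function and degree at most four, so they are isomorphic~\cite{Perlis}. Finally, if \(B = M_2(k)\), then \(D\) splits at all places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
For an \(\OO_k\)-lattice \(L \subset k^2\), let \(\SL(L)\) be its stabilizer in \(\SL_2(k)\). By Steinitz's theorem, \(L \cong \OO_k \oplus \fa\) for a unique ideal class \([\fa]\). Serre's theorem and strong approximation give
\[ \widehat{\SL(L)} = \prod_{v \text{ finite}} \SL(L_v) \cong \SL_2(\widehat{\OO}_k). \]
Put \(d = [k:\Q]\).

\medskip
Step 1: \emph{The group \(\SL(L)\) is geometric, and it is K\"ahler if \(d = 3\).}\\[1ex]
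This is well known. Choose a torsion-free normal subgroup of finite index, with quotient group \(Q\) and polydisk quotient \(Y\). There is a simply connected smooth projective variety \(S\) on which \(Q\) acts freely~\cite{Serre:topology}. Then \((Y \times S)/Q\) is smooth and quasi-projective with fundamental group \(\SL(L)\). Its complement in the projective variety \((Y^* \times S)/Q\) has codimension \(d\). If \(d = 3\), a general linear section of dimension two misses this complement and has the same fundamental group by the Lefschetz theorem of~\cite{GM}; compare~\cite{Toledo}.

\medskip
Now let \(\Lambda\) be geometric and let \(\Psi \colon \widehat{\Lambda} \to \SL_2(\widehat{\OO}_k)\) be an isomorphism. By Theorem~\ref{thm:solitary}, we can identify a finite index subgroup of \(\Lambda\) with an arithmetic subgroup of \(\SL_2(k)\). Theorem~\ref{thm:kk} provides an automorphism \(\eta\) of \(\SL_2(\A^f_k)\) which agrees with \(\Psi\) on a smaller arithmetic subgroup \(\Lambda_1\). We may take \(\Lambda_1\) to be normal in \(\Lambda\).

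As \(\eta\) permutes the local factors, \(U = \eta^{-1}(\SL_2(\widehat{\OO}_k))\) is a product of maximal compact subgroups of the groups \(\SL_2(k_v)\), almost all of them standard. So \(U = \prod_v \SL(L_v)\) for a lattice \(L\). Put \(\Delta = \SL(L) = U \cap \SL_2(k)\). Using \(\eta^{-1} \circ \Psi\), we regard \(\Lambda\) as a subgroup of \(U\). Then \(\widehat{\Lambda} = U = \widehat{\Delta}\), and \(\Lambda_1\) has finite index in both \(\Lambda\) and \(\Delta\). Let \(C = \prod_v \{\pm 1\}\) be the center of \(U\).

\medskip
Step 2: \emph{We have \(\Lambda \subseteq \Delta C\).}\\[1ex]
Conjugation by \(\lambda \in \Lambda\) preserves the \(k\)-span of \(\Lambda_1\) in \(M_2(\A^f_k)\), which is \(M_2(k)\). By the Skolem--Noether theorem, \(\lambda = cg\) with \(g \in \GL_2(k)\) and a finite idele \(c\). The element \(\det g = c^{-2}\) is a square at every finite place, hence a square in \(k\). After rescaling, we have \(g \in \SL_2(k)\) and \(c^2 = 1\). Thus \(c \in C\) and \(g \in \Delta\).

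\medskip
Step 3: \emph{The groups \(\Lambda\) and \(\Delta\) are isomorphic.}\\[1ex]
Fix a finite place and let \(E \le C\) consist of the elements with trivial component at that place. Then \(\Delta C = \Delta \times E\). The projection \(\nu \colon \Lambda \to E\) is trivial on \(\Lambda_1\), so it extends to a continuous homomorphism \(\nu \colon U \to E\). Since \(-1\) is a square in each \(\SL(L_v)\), every element of \(C\) is a square in \(U\), and hence \(\nu(C) = 1\). Therefore \(\vartheta(x) = x\,\nu(x)\) defines a continuous automorphism of \(U\) with \(\vartheta^2 = \mathrm{id}\). On \(\Lambda\) it is the projection to \(\Delta\). The subgroup \(\vartheta(\Lambda) \le \Delta\) contains \(\Lambda_1\), so it has finite index. It is dense in \(\widehat{\Delta}\), so it equals \(\Delta\).

\medskip
Step 4: \emph{Let \(L\) and \(L'\) have Steinitz classes \([\fa]\) and \([\fa']\). Then \(\SL(L) \cong \SL(L')\) if and only if \([\fa'] \in \tau[\fa] \cdot \Cl_k^2\) for some \(\tau \in \Aut(k)\).}\\[1ex]
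By Margulis superrigidity~\cite[Chapter~VIII, Theorem~C]{Margulis}, an isomorphism has the form \(\gamma \mapsto \pm g\,\tau(\gamma)\,g^{-1}\) with \(\tau \in \Aut(k)\) and \(g \in \GL_2(k)\). Both groups contain \(-1\), so \(\SL(L') = \SL(g\,\tau(L))\). Taking closures in \(\SL_2(k_v)\), we see that the completions of \(L'\) and \(g\,\tau(L)\) at \(v\) have the same stabilizer, so they are homothetic. Thus \(L' = \mathfrak{c} \cdot g\,\tau(L)\) for a fractional ideal \(\mathfrak{c}\), and \([\fa'] = [\mathfrak{c}]^2\, \tau[\fa]\). Conversely, this relation implies \(L' \cong \mathfrak{c}\,\tau(L)\) by Steinitz's theorem, and then \(\SL(L') \cong \SL(L)\).

\medskip
The map in the theorem is well-defined and injective by Steps~1 and~4, and it is surjective by Step~3.
\end{proof}

The trivial class is fixed by \(\Aut(k)\). So \(\Cl_k/\Cl_k^2\) consists of a single orbit exactly when it is trivial, that is, when the class number is odd. This proves Corollary~\ref{cor:odd}.

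\end{document}
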